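# Transformations of integrals of Nekrasov functions and the five-dimensional superconformal index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a transformation formula between multivariate integrals associated to the root systems $A_{N-1}^{M-1}$ and $A_{M-1}^{N-1}$, for all $N$ and $M$. The integrands contain two $K$-theoretic Nekrasov functions. As an application, we prove the equality of the $S^1\times S^4$ superconformal indices of the five-dimensional linear quiver theories with gauge groups ${\rm SU}(N)^{M-1}$ and ${\rm SU}(M)^{N-1}$, as predicted by fibre-base duality. The equality holds to all orders and with all fugacities present. It also gives the predicted enhancement of the symmetry of the index to ${\rm SU}(N)^2\times{\rm SU}(M)^2\times{\rm U}(1)$.

## 1 Introduction

Dualities of supersymmetric gauge theories predict transformation formulas for integrals on root systems. In four dimensions the integrands are products of elliptic gamma functions. Dolan and Osborn [9] observed that the equality of indices required by Seiberg duality then follows from a theorem of Rains [23].

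In five dimensions the superconformal index is again an integral over the maximal torus of the gauge group [15, 17]. However, the integrand now contains two Nekrasov functions, which are infinite sums over tuples of partitions. A duality exchanges the counting parameters of these sums with ordinary flavour parameters, so it cannot be verified one instanton number at a time.

The basic example is fibre-base duality, or S-duality of five-brane webs [2, 5, 16]. It relates the linear quiver theories
$$[N]-{\rm SU}(N)^{M-1}-[N]\qquad\text{and}\qquad [M]-{\rm SU}(M)^{N-1}-[M].$$
Bergman, Rodríguez-Gómez and Zafrir [6], and Bergman and Zafrir [7], tested dualities of this type by computing the first few orders of the indices at small rank. The family above is discussed in [7, Section 3]. Indices of such webs have also been used in recent work on magnetic quivers [11]. To our knowledge, the equality of the indices for general $N$ and $M$ has remained a conjecture.

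The closest rigorous result is due to Fukuda, Ohkubo and Shiraishi [10], who proved the duality for a single Nekrasov function, regarded as a formal series in the Kähler parameters. This does not give the equality of indices, which involve a different expansion. Indeed, the two integrands are not equal: their leading terms are the Haar measures of ${\rm SU}(N)^{M-1}$ and ${\rm SU}(M)^{N-1}$.

The main result of this paper is Theorem 4.1. It states that the two indices are well-defined formal series, and that they are equal for all $N$ and $M$.

The proof uses a strategy of Rains [23, 24], in which an identity is established on a dense set of special parameter values. We show that after an explicit product is removed, each coefficient of the index in one of its two nomes is a rational function. On a Zariski dense set, the integral then collapses to a finite bilinear sum of the Macdonald functions of Noumi and Shiraishi [22], and this sum has the required symmetry. The specialisation is the known Higgsing from five to three dimensions [1, 20], which was used in [3, 20] to deduce three-dimensional dualities from fibre-base duality. Here the implication is reversed.

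Section 2 contains the definitions and the known results that are needed. Section 3 proves the transformation of the finite sum, and Section 4 proves the transformation of the integrals. Section 5 gives the gauge theory interpretation.

## 2 Definitions

Let $q,t$ be two nomes, and put $\tau=1/t$. We use the standard symbols $(z;q)_k$ and $(z;q)_\infty$, the abbreviation $(z)_\infty=(z;q)_\infty$, and
$$\theta(z)=(z)_\infty(q/z)_\infty,\qquad (z;q,t)_\infty=\prod_{i,j\ge0}(1-zq^it^j),\qquad \Upsilon(z)=(z;q,t)_\infty(qt/z;q,t)_\infty .$$
For a sum of monomials $f=\sum n_\omega\omega$, let ${\rm PE}[f]=\prod(1-\omega)^{-n_\omega}$. For a Laurent polynomial $f$, let $\bar f$ be obtained by inverting all variables, including $q$ and $t$. Products and powers of vectors are taken componentwise, and $|\nu|$ is the sum of the entries of $\nu$.

For $\xi=(\xi_1,\dots,\xi_r)$ and $s=(s_1,\dots,s_n)$, with $r\le n$, define
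$$\Pi(\xi,s)=\prod_{i,j}\frac{(q\xi_i/s_j)_\infty}{(qt\xi_i/s_j)_\infty},\qquad
\mathcal D^s=\sum_i\prod_{j\ne i}\frac{ts_i-s_j}{s_i-s_j}\,T_{s_i}^{-1},\qquad
\widehat{\mathcal D}^\xi=\sum_i\prod_{j\ne i}\frac{\xi_i-t\xi_j}{\xi_i-\xi_j}\,T_{\xi_i},$$
where $T_z$ is the shift $z\mapsto qz$. The Cauchy formula for Macdonald polynomials [18, VI.4], with parameters $(q,\tau)$ and variables $s^{-1}$ and $qt\xi$, gives
$$\mathcal D^s\,\Pi(\xi,s)=\big(\widehat{\mathcal D}^\xi+t^r+\dots+t^{n-1}\big)\Pi(\xi,s).\tag{2.1}$$

Let $p(x;s)$ be the series $p_n(x^{-1};s^{-1}|q,\tau)$ of Noumi and Shiraishi, and put
$$\varphi(x;s)=p(x;s)\prod_{i<j}\frac{(qs_i/s_j)_\infty}{(qts_i/s_j)_\infty},\qquad
F(x;s)=\varphi(x;s)\prod_{i<j}(qtx_i/x_j)_\infty(qts_i/s_j)_\infty .$$
We use the following results, stated in the introduction of [22] and proved there, for $0<|q|<1$.

**(A)** The series $p(s;x)$ is a power series in the ratios $s_i/s_{i+1}$, with constant term 1. Its coefficients are rational in the ratios $x_i/x_{i+1}$, with poles only at $q^kx_i/x_j=1$ for $i<j$, $k\ge1$. If $T_{s_i}e=t^{i-1}x_i\,e$ for all $i$, then $e(s)p(s;x)$ is an eigenfunction of $\mathcal D^s$ with eigenvalue $\sum_i x_i^{-1}$.

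**(B)** The function $F$ is entire in the ratios $x_i/x_{i+1}$ and $s_i/s_{i+1}$. It is invariant under $x\leftrightarrow s$, and under $t\mapsto1/(qt)$. In particular $\varphi(x;s)=\varphi(s;x)$.

Let $w_0$ reverse the order of the entries of a vector. Then also
$$\varphi(w_0x^{-1};w_0s^{-1})=\varphi(x;s).\tag{2.2}$$
Indeed, at $s_i=q^{-\mu_i}t^{n-i}$ with $\mu$ a partition, $p(x;s)=x^\mu P_\mu(x^{-1};q,\tau)$. There (2.2) is the identity $P_\mu(x^{-1})=P_{-w_0\mu}(x)$ for Macdonald polynomials, and these points are Zariski dense.

For partitions $\lambda,\mu$, the Nekrasov factor is
$$\mathsf N_{\lambda\mu}(z)=\prod_{(r,l)\in\lambda}\big(1-zt^{\lambda'_l-r+1}q^{l-\mu_r}\big)\prod_{(r,l)\in\mu}\big(1-zt^{r-\mu'_l}q^{\lambda_r-l+1}\big).\tag{2.3}$$
With $K_\lambda=\sum_{(r,l)\in\lambda}t^{r-1}q^{l-1}$, it has the standard form [19]
$$\mathsf N_{\lambda\mu}(z)={\rm PE}[-z\chi_{\lambda\mu}],\qquad \chi_{\lambda\mu}=\bar K_\mu+qtK_\lambda-(1-q)(1-t)K_\lambda\bar K_\mu .\tag{2.4}$$

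Finally, for $u=(u_1,\dots,u_N)$ with fixed product $U$, let $\int{\rm d}u$ be the normalised integral over the torus. It preserves the powers of $U$ and annihilates all other monomials in $u$. If $b$ and $v$ are $N$-vectors with products $B$ and $V$, then Gustafson's $A_{N-1}$ integral [13] is
$$\frac{(t;t)_\infty^{N-1}}{N!}\int\frac{\prod_{i\ne j}(u_i/u_j;t)_\infty\,{\rm d}u}{\prod_{i,j}(u_i/b_j;t)_\infty(v_i/u_j;t)_\infty}
=\frac{(V/B;t)_\infty}{(U/B;t)_\infty(V/U;t)_\infty\prod_{i,j}(v_i/b_j;t)_\infty}.\tag{2.5}$$
It holds when $|t|$, $|u_i/b_j|$ and $|v_i/u_j|$ are less than 1, and hence as an identity of series in these quantities.

## 3 The $x\leftrightarrow s$ transformation

### 3.1 Main theorem

In this section $0<|q|<1$, and $q,t$ are generic. Let $m=(m_1,\dots,m_M)$ be positive integers with sum $n$, and put $\rho_k=m_1+\dots+m_k$. These divide $\{1,\dots,n\}$ into $M$ consecutive blocks. We write $i\prec j$ if $i$ lies in an earlier block than $j$.

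The group $\mathfrak S_n$ acts on vectors by permuting positions, and $w_i$ exchanges positions $i$ and $i+1$. Let $P$ be the subgroup preserving each block, and let $w_P$ be its longest element. For $d=(d_1,\dots,d_M)$, define
$$d\star m=(d_1\tau,d_1\tau^2,\dots,d_1\tau^{m_1},\ \dots,\ d_M\tau,\dots,d_M\tau^{m_M}).$$
Put $h(z)=\theta(\tau z)/\theta(z)$, and
$$H(s)=\prod_{i<j}h(s_j/s_i),\qquad H^P(s)=\prod_{i\prec j}h(s_j/s_i),\qquad H_P(s)=H(s)/H^P(s).$$
The finite sum considered in this section is
$$I(x;s)=\sum_{w\in\mathfrak S_n}H(ws)\,\varphi(x;ws)\,\varphi(x^{-1};ws).$$

**Theorem 3.1.** *We have $I(x;s)=I(s;x)$. Moreover, if $c=d\tau^m$, $X=d\star m$ and $X'=c^{-1}\star m$, then*
$$I(X;s)=\prod_{k=1}^M\prod_{i=1}^{m_k}\frac{\theta(\tau^i)}{\theta(\tau)}\sum_{w\in P\backslash\mathfrak S_n}H^P(ws)\,\varphi(X;ws)\,\varphi(X';ws).\tag{3.1}$$

The first statement expresses the spectral self-duality of the three-dimensional theory $FT[{\rm SU}(n)]$ of [3, 20]. We give a proof because the refinement (3.1) is also needed.

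### 3.2 Proof of Theorem 3.1

We begin with a series for $p(s;X)$. Consider integer arrays $\lambda=(\lambda^k_j)$, $1\le k\le M$, $1\le j\le\rho_k$, with $\lambda^M=0$ and $\lambda_j^k\ge\lambda_j^{k+1}$. Put $\xi^k_j=s_jq^{\lambda^k_j}$, and define
$$\Phi_m(z;s)=\sum_\lambda\prod_{k=1}^{M-1}z_k^{|\lambda^k|}\frac{\Pi(\xi^k,\xi^{k+1})}{\Pi(\xi^k,\xi^k)},\qquad
\pi(s)=\Phi_m(0;s)=\prod_{i\prec j}\frac{(qs_i/s_j)_\infty}{(qts_i/s_j)_\infty}.$$
The series $\Phi_m$ is $P$-invariant in $s$. With $\Xi_k=\sum_j\xi^k_j$, we have
$$V_m(z;s):=\frac{\Phi_m(z;s)}{\pi(s)}=\sum_\lambda\prod_kz_k^{|\lambda^k|}\;{\rm PE}\left[(1-t)\frac{C_\lambda-C_0}{1-q^{-1}}\right],\qquad C_\lambda=\sum_{k=1}^{M-1}\Xi_k(\bar\Xi_{k+1}-\bar\Xi_k).\tag{3.2}$$
Thus each term of $V_m$ is a finite product of factors $\big((1-t\omega)/(1-\omega)\big)^{\pm1}$, with $\omega=q^ls_i/s_j$.

**Lemma 3.2.** *For $c=d\tau^m$, $X=d\star m$ and $z_k=c_k/d_{k+1}$, we have, as power series in $z$,*
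$$\Phi_m(z;s)=\kappa\,p(s;X),\qquad \kappa=\prod_{l=2}^M\prod_{j\le\rho_{l-1}}\frac{(qtX_j/d_l)_\infty}{(X_j/d_l)_\infty}.$$

*Proof.* The argument is the Jackson integral recursion used in [22] for $m=(1^n)$. The quantity $t^{j-1}X_j$ has a constant value $\epsilon_k$ on the $k$th block, and $z_k=\epsilon_k/\epsilon_{k+1}$. Choose functions with $E_k(qy)=\epsilon_kE_k(y)$, and let $e_m(s)$ be the product of the $E_k(s_j)$, with $j$ in block $k$. Put $r=\rho_{M-1}$ and $m'=(m_1,\dots,m_{M-1})$. Then
$$e_m\Phi_m(s)=\sum_\xi\frac{\prod_{j\le n}E_M(s_j)}{\prod_{j\le r}E_M(\xi_j)}\,\frac{\Pi(\xi,s)}{\Pi(\xi,\xi)}\,e_{m'}\Phi_{m'}(\xi).\tag{3.3}$$
Here $\xi_j=s_jq^{\nu_j}$, and $\nu$ may run over all of $\mathbb Z^r$, since $\Pi(\xi,s)=0$ if some $\nu_j<0$. Each coefficient in $z$ is a finite sum.

We have
$$\frac{\Pi(\xi,\xi)}{T_{\xi_i}\Pi(\xi,\xi)}=\prod_{j\ne i}\frac{(q\xi_i-\xi_j)(\xi_i-t\xi_j)}{(qt\xi_i-\xi_j)(\xi_i-\xi_j)},$$
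so $\widehat{\mathcal D}^\xi$ and $\mathcal D^\xi$ are adjoint for the weight $1/\Pi(\xi,\xi)$. Apply $\mathcal D^s$ to (3.3), use (2.1), and sum by parts. By induction on $M$, the result is multiplication by
$$\sum_{j\le r}X_j^{-1}+\epsilon_M^{-1}(t^r+\dots+t^{n-1})=\sum_{j\le n}X_j^{-1}.$$

By (3.2), $\Phi_m$ is a power series in the ratios $s_i/s_{i+1}$. The eigenvalue equation determines such a series from its constant term, because $\sum_iX_i^{-1}(q^{-\beta_i}-1)\ne0$ for each non-zero integer vector $\beta$. By (A), it remains to compute the constant term.

Put $\delta_j^k=\lambda_j^k-\lambda_j^{k+1}$, and let the ratios $s_i/s_{i+1}$ tend to 0. In a term of (3.2), the factors with $i<j$ tend to 1. Those with $i=j$ give $\prod_{j,k}(qt;q)_{\delta^k_j}/(q;q)_{\delta^k_j}$, and those with $i>j$ give $\prod_{j,k}t^{(\rho_k-j)\delta_j^k}$. The constant term is therefore
$$\prod_{k<M}\prod_{j\le\rho_k}\sum_{\delta\ge0}\frac{(qt;q)_\delta}{(q;q)_\delta}\Big(\frac{X_j}{d_{k+1}}\Big)^\delta=\kappa,$$
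by the $q$-binomial theorem. ∎

Next we need the connection formula for $\varphi$. Formulas of this kind were obtained for general root systems by Stokman [26]. We derive the one in the present normalisation. Put
$$g(\alpha,\beta)=\frac{\theta(\tau)\theta(\alpha/\beta)}{\theta(\alpha)\theta(1/\beta)}.$$
The relation $\theta(1/z)=-\theta(z)/z$ and the Weierstrass addition formula give
$$g(1/\alpha,1/\beta)=-g(\alpha,\beta),\qquad h(\beta)h(1/\beta)-h(\alpha)h(1/\alpha)=g(\alpha,\beta)\,g(\alpha,1/\beta).\tag{3.4}$$

**Lemma 3.3.** *For $\alpha=x_i/x_{i+1}$ and $\beta=s_i/s_{i+1}$,*
$$h(\alpha)\,\varphi(w_ix;s)=h(\beta)\,\varphi(x;w_is)+g(\alpha,\beta)\,\varphi(x;s).\tag{3.5}$$

*Proof.* For $n=2$ we have $p(x;s)={}_2\phi_1(\tau,\tau\beta;q\beta;q,qt\alpha)$. Then (3.5) is Watson's connection formula [12, (4.3.2)], applied to ${}_2\phi_1(\tau,\tau\beta;q\beta;q,qt/\alpha)$.

Let $n\ge3$ and $i\le n-2$, and let primes denote omission of the last entry. Lemma 3.2 and (3.3), for $m=(1^n)$, give
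$$\varphi(x;s)=\prod_{j<n}\frac{(\tau x_j/x_n)_\infty}{(qtx_j/x_n)_\infty}\sum_{\nu\in\mathbb N^{n-1}}\prod_{j<n}\Big(\frac{t^{j-n}x_j}{x_n}\Big)^{\nu_j}\frac{\Pi(\xi,s)}{\Pi(\xi,\xi)}\,\varphi(x';\xi),\qquad \xi=s'q^\nu .$$
By (B), each Taylor coefficient in $1/x_n$ is an identity of meromorphic functions of $x'$ and $s$.

Put $l=\nu_i-\nu_{i+1}$. Replacing $x$ by $w_ix$ multiplies the coefficient of $\varphi(x';\xi)$ by $\alpha^{-l}$. Replacing $(s,\nu)$ by $(w_is,w_i\nu)$ multiplies it by $(t/\alpha)^l$. Since $h(q^l\beta)=t^lh(\beta)$ and $g(\alpha,q^l\beta)=\alpha^lg(\alpha,\beta)$, formula (3.5) follows term by term from the case of $n-1$ variables. Finally, the case $i=n-1$ follows from the case $i=1$ by (2.2). ∎

**Lemma 3.4.** *We have*
$$\sum_{w\in P}H_P(ws)\,\varphi(x;ws)\,\varphi(x^{-1};ws)=\sum_{v\in P}H_P(vx)\,\varphi(vx;s)\,\varphi(w_Pvx^{-1};w_Ps).\tag{3.6}$$

*Proof.* Fix generic $x,s$. Let $\mathcal V$ be the space of functions $f(v,w)$ on $P\times P$ that satisfy the linear relations (3.5) obeyed by $\varphi(vx;ws)$, for $w_i\in P$. Define $\mathcal V'$ in the same way with $x^{-1}$ in place of $x$. The relations for $\mathcal V$ read
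$$f(\cdot,w_iw)=R_i\Big(\frac{(ws)_i}{(ws)_{i+1}}\Big)f(\cdot,w),\qquad R_i(\beta)=\frac{h(x_i/x_{i+1})\,w_i-g(x_i/x_{i+1},\beta)}{h(\beta)},$$
where $R_i$ acts on functions on the orbit $Px$.

These are the operators of Shibukawa and Ueno [25]. They satisfy the Yang–Baxter equation
$$R_i(\beta)R_{i+1}(\beta\beta')R_i(\beta')=R_{i+1}(\beta')R_i(\beta\beta')R_{i+1}(\beta),$$
they commute for non-adjacent indices, and $R_i(1/\beta)R_i(\beta)=1$ by (3.4). Hence the values $f(v,{\rm id})$ may be prescribed arbitrarily, and they determine $f\in\mathcal V$.

For $f\in\mathcal V$ and $f'\in\mathcal V'$, put $L=\sum_{w\in P}H_P(ws)f(v,w)f'(v,w)$. We claim that $L$ does not depend on $v$. Let $\alpha=(vx)_i/(vx)_{i+1}$ and $\beta=(ws)_i/(ws)_{i+1}$, and put
$$A(\alpha)=\frac1{h(\alpha)}\begin{pmatrix}g(\alpha,\beta)&h(\beta)\\h(1/\beta)&g(\alpha,1/\beta)\end{pmatrix},\qquad Q=\begin{pmatrix}h(1/\beta)&0\\0&h(\beta)\end{pmatrix}.$$
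Under $v\mapsto w_iv$, the column $(f(v,w),f(v,w_iw))^T$ is multiplied by $A(\alpha)$, and the corresponding column for $f'$ by $A(1/\alpha)$. The weights of these two terms of $L$ are proportional to the diagonal entries of $Q$. By (3.4) we have $A(\alpha)^TQA(1/\alpha)=Q$, which proves the claim.

Now take $f(v,{\rm id})=\delta_{v,v_0}$, and evaluate $L$ at $v=w_Pv_0$. The value $f(v,w)$ is a linear combination of values $f(w'v,{\rm id})$, with $w'$ of length at most that of $w$. Hence only $w=w_P$ contributes. Following a reduced word for $w_P$, which exchanges each pair of entries in a block exactly once, gives
$$f(w_Pv_0,w_P)=H_P(v_0x)/H_P(w_Ps).$$
Thus $L=H_P(v_0x)f'(w_Pv_0,w_P)$. By linearity, $L=\sum_vH_P(vx)f(v,{\rm id})f'(w_Pv,w_P)$ for all $f$ and $f'$. This contains (3.6). ∎

*Proof of Theorem 3.1.* For $P=\mathfrak S_n$, (2.2) gives $\varphi(w_0vx^{-1};w_0s)=\varphi(vx;s^{-1})$. By (B), equation (3.6) then says that $I(x;s)=I(s;x)$.

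For general $P$, apply (3.6) to each coset in the sum $I(x;s)$, and set $x=X$. If $v\ne{\rm id}$, two consecutive entries of a block of $X$ occur in reverse order in $vX$. Then $H_P(vX)$ contains the factor $h(t)=0$. For $v={\rm id}$, the product $H_P(X)$ telescopes to the prefactor in (3.1). Finally $w_PX^{-1}=tX'$, and $\varphi(X';s)$ is $P$-invariant in $s$ by Lemma 3.2 and (B). This gives (3.1). ∎

## 4 The $A_{N-1}^{M-1}\leftrightarrow A_{M-1}^{N-1}$ transformation

### 4.1 Main theorem

Let $N,M\ge1$. Introduce $N$-vectors $a,b$ and $M$-vectors $c,d$, satisfying the balancing condition
$$\prod_{i=1}^N\frac{a_i}{b_i}=\prod_{k=1}^M\frac{c_k}{d_k}=:D.\tag{4.1}$$
Introduce also $N$-vectors $u^0,\dots,u^M$, with products $U_k=\prod_iu_i^k$, such that
$$u^0=b,\qquad u^M=a,\qquad U_k/U_{k-1}=c_k/d_k .\tag{4.2}$$
For $z_k=c_k/d_{k+1}$, the Nekrasov function of the linear quiver is
$$Z=\sum_Y\prod_{k=1}^{M-1}z_k^{|Y^k|}\;\frac{\prod_{k=1}^M\prod_{i,j}\mathsf N_{Y_i^{k-1}Y_j^k}(u_i^{k-1}/u_j^k)}{\prod_{k=1}^{M-1}\prod_{i,j}\mathsf N_{Y_i^kY_j^k}(u_i^k/u_j^k)}.\tag{4.3}$$
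Here each $Y^k$ is an $N$-tuple of partitions with $|Y^k|$ boxes in total, and $Y^0$, $Y^M$ are empty. Put
$$\mathcal Z(u;c,d)=\frac{Z}{\prod_{k<l}(d_k/d_l;q,t)_\infty(qtc_k/c_l;q,t)_\infty}.\tag{4.4}$$
We regard $\mathcal Z$ as a formal sum of monomials, by expanding each coefficient in $z$ about $q=t=0$. The denominators that occur are listed in (4.10) below.

With $\upsilon=(q;q,t)_\infty(t;q,t)_\infty$, define
$$\mathcal I_{N,M}(a,b;c,d)=\Big(\frac{\upsilon^{N-1}}{N!}\Big)^{M-1}\int\frac{\prod_{k=1}^{M-1}\prod_{i\ne j}\Upsilon(u_i^k/u_j^k)}{\prod_{k=1}^M\prod_{i,j}\Upsilon(u_i^k/u_j^{k-1})}\,\mathcal Z(u;c,d)\,\mathcal Z(u;d^{-1},c^{-1})\prod_{k=1}^{M-1}{\rm d}u^k .\tag{4.5}$$

We grade monomials by
$$\deg q=\deg t=1,\qquad \deg u_i^k=k,\qquad \deg c_k=N,\qquad \deg d_k=0 .$$
In particular $\deg a_i=M$ and $\deg b_i=0$. Let $\mathcal R$ be the ring of formal sums that have only finitely many monomials below any given degree.

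**Theorem 4.1.** *The series $\mathcal Z$ belongs to $\mathcal R$, and equals $1$ plus terms of positive degree. Hence the integral (4.5) is an element of $\mathcal R$. Under the balancing condition (4.1), it satisfies*
$$\mathcal I_{N,M}(a,b;c,d)=\mathcal I_{M,N}(c,d;a,b).\tag{4.6}$$

### 4.2 Corollaries

The left hand side of (4.6) is manifestly symmetric in $a$ and in $b$, and the right hand side in $c$ and in $d$.

**Corollary 4.2.** *The integral (4.5) is invariant under $\mathfrak S_N^2\times\mathfrak S_M^2$, acting by independent permutations of $a$, $b$, $c$ and $d$.*

For $N=1$ there is no integration, and (4.6) reads $\mathcal I_{1,M}=\prod_{k,l}\Upsilon(c_k/d_l)^{-1}$. This agrees with the known product formula for abelian Nekrasov functions [8]. For $M=2$, (4.6) transforms an $A_{N-1}$ integral into an $(N-1)$-fold $A_1$ integral. The case $N=3$, $M=2$ is the duality examined in [7, Section 3.1].

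### 4.3 Proof of Theorem 4.1

It is convenient to normalise (4.3) as
$$\widetilde Z(u;c,d)=Z/Z_1,\qquad Z_1=\prod_{k<l}\frac{(d_k/d_l;q,t)_\infty(qtc_k/c_l;q,t)_\infty}{(c_k/d_l;q,t)_\infty(qtd_k/c_l;q,t)_\infty}.$$

We first evaluate $\widetilde Z$ at special points. For $\nu\in\mathbb N^N$, let $S_\nu=\{b_i\tau^l:1\le l\le\nu_i\}$, with $b$ generic. A *chain* is a sequence $0=\nu^0\le\nu^1\le\dots\le\nu^M$ in $\mathbb N^N$, with $|\nu^k|=\rho_k$. To a chain we attach the point
$$u^k=b\tau^{\nu^k},\qquad c=d\tau^m,\tag{4.7}$$
and an ordering $s$ of $S_{\nu^M}$ whose first $\rho_k$ entries form $S_{\nu^k}$ for every $k$. The following truncation is of the type used in [1, 10, 20].

**Lemma 4.3.** *At the point (4.7), with $X=d\star m$,*
$$\widetilde Z(u;c,d)=\frac{\varphi(X;s)}{\gamma\,\pi(s)},\qquad \gamma=\prod_{k=1}^M\prod_{i=1}^{m_k}\frac{(qt)_\infty}{(qt^i)_\infty}.$$

*Proof.* We first show that $Z=V_m(z;s)$. The denominators in (4.3) do not vanish at (4.7).

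For $e\ge0$, we have $\mathsf N_{\lambda\mu}(t^e)=0$ unless $\mu_{r+e}\le\lambda_r$ for all $r$. Indeed, if $r$ is the largest index violating this, then the box $(r,\lambda_r+1)$ of $\mu$ gives a zero in (2.3). Apply this with $e=\nu_i^k-\nu_i^{k-1}$. It follows that $Y_i^k$ has at most $\nu^k_i$ rows. Setting
$$\lambda_j^k=(Y_i^k)_r\quad\text{when}\quad s_j=u_i^kt^{r-1}$$
identifies the remaining $Y$ with those arrays in (3.2) that satisfy
$$\lambda^k_{j'}\le\lambda^k_j\quad\text{whenever}\quad s_{j'}=ts_j,\quad j\le\rho_k.\tag{4.8}$$

On the other hand, the only factors of $\Phi_m$ that can vanish or diverge at $s$ come from pairs $s_{j'}=ts_j$. For such a pair, $j\le\rho_k$ implies $j'\le\rho_k$. These factors therefore combine into the polynomials
$$\frac{(qt\xi_j^k/\xi_{j'}^k)_\infty}{(qt\xi_j^k/\xi_{j'}^{k+1})_\infty}\ \longrightarrow\ \big(q^{1+\lambda_j^k-\lambda_{j'}^k};q\big)_{\lambda_{j'}^k-\lambda_{j'}^{k+1}} .$$
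They are non-zero if (4.8) holds. If (4.8) fails, the polynomial for the largest offending $k$ vanishes. So both sums run over the same set.

To compare the terms, put $W_k=\sum_iu_i^k$ and $\mathcal E_k=W_k-(1-q)(1-t)\sum_iu_i^kK_{Y_i^k}$. By (2.4), the ratio of Nekrasov factors in (4.3) is
$${\rm PE}\left[\frac{\Gamma_Y-\Gamma_\emptyset}{(1-q^{-1})(1-\tau)}\right],\qquad \Gamma_Y=\sum_{k=1}^M\mathcal E_{k-1}\bar{\mathcal E}_k-\sum_{k=1}^{M-1}\mathcal E_k\bar{\mathcal E}_k .$$
At (4.7) we have $\mathcal E_k=W_0+(1-t)\Xi_k$, with $\Xi_0=0$. Hence $\Gamma_Y-\Gamma_\emptyset=(1-t)(1-\tau)(C_\lambda-C_0)$, and $Z=V_m$ by (3.2).

Finally, the sum of the $k$th block of $X$ is $\Sigma_k=(c_k-d_k)/(1-t)$, so
$$Z_1={\rm PE}\Big[\sum_{k<l}\frac{(c_k-d_k)(d_l^{-1}-qtc_l^{-1})}{(1-q)(1-t)}\Big]={\rm PE}\Big[\sum_{k<l}\Sigma_k\frac{(1-qt)d_l^{-1}+q(1-t)\bar\Sigma_l}{1-q}\Big]=\frac{\kappa}{\pi(X)} .$$
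The result follows from Lemma 3.2, since $\varphi(X;s)=\varphi(s;X)=\gamma\,\pi(X)\,p(s;X)$. ∎

The point of the next lemma is that its degree bound does not depend on $n$.

**Lemma 4.4.** *The function $\varphi(x;s)$ is holomorphic near $q=0$, locally uniformly in the ratios of $x$ and of $s$, and equals $1$ at $q=0$. Its coefficient of $q^\ell$ is a polynomial of degree at most $\ell$ in each $x_k/x_{k+1}$.*

*Proof.* Lemma 3.2 for $m=(1^n)$ gives
$$F=V_{(1^n)}(z;s)\prod_{i<j}(\tau x_i/x_j)_\infty(qs_i/s_j)_\infty,\qquad z_k=\tau x_k/x_{k+1}.$$
Apply the symmetry $t\mapsto1/(qt)$ of (B). Then
$$p(x;s)=\sum_\lambda\prod_k(qtx_k/x_{k+1})^{|\lambda^k|}\;{\rm PE}\left[(1-\tau/q)\frac{C_\lambda-C_0}{1-q^{-1}}\right].\tag{4.9}$$
A factor $(1-\tau\omega/q)/(1-\omega)$, with $\omega=q^ls_i/s_j$, has order $-1$ at $q=0$ if $l\le0$, and order $0$ otherwise. The order of the term $\lambda$ is therefore
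$$o(\lambda)=\sum_{k=1}^{n-1}\Big(|\lambda^k|+\sum_{i\le k,\ j\le k+1}(\lambda_j^{k+1}-\lambda_i^k)_+-\sum_{i,j\le k}(\lambda_j^k-\lambda_i^k)_+\Big),$$
where $y_+=\max(y,0)$. For $r\ge1$, let $\mu_r^k$ be the number of $j$ with $\lambda_j^k\ge r$, so that $\mu_r^0=\mu_r^n=0$. Then
$$o(\lambda)=\sum_r\sum_{k=1}^{n-1}\big(\mu_r^k+(\mu_r^{k+1}-\mu_r^k)(k-\mu_r^k)\big)=\frac12\sum_r\sum_{k=0}^{n-1}(\mu_r^{k+1}-\mu_r^k)^2\ \ge\ \sum_r\max_k\mu^k_r\ \ge\ \max_k|\lambda^k| .$$

Let $s$ lie on a torus $|s_k/s_{k+1}|=\varrho$, with $\varrho>2\max(|t|,|\tau|)$, and let the ratios of $x$ be bounded. A term of (4.9) has $O(\sum_k|\lambda^k|)$ factors. For small $q$ it is thus bounded by $(K|q|)^{o(\lambda)}$, with $K$ independent of $\lambda$. So (4.9) converges uniformly near $q=0$, and $F/\prod_{i<j}(qtx_i/x_j)_\infty$ has the stated properties on this torus. This function is entire in the ratios of $s$ by (B), so Cauchy's formula extends the properties to the whole polydisc. Since $\varrho$ may be taken arbitrarily large, the lemma follows. ∎

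**Lemma 4.5.** *We have $\widetilde Z=1+\sum_{\ell\ge1}q^\ell\widetilde Z_\ell$, where $\widetilde Z_\ell$ is a polynomial in $z$ and a Laurent polynomial in $u$, over $\mathbb Q(t)$. It is symmetric in each $u^k$.*

*Proof.* We use the standard geometric description of (4.3). By localisation, each coefficient of $Z$ in $z$ is the equivariant Euler characteristic of a $K$-theory class on a product of moduli spaces of framed torsion-free sheaves. The class is the alternating sum of the exterior powers of the dual Ext bundles [8, 21]. Each moduli space is projective over an affine quiver variety. The coordinate ring of the latter is generated by finitely many traces and framed matrix elements of words in the ADHM matrices [19]. Consequently each coefficient is a Laurent polynomial divided by a product of factors
$$1-q^et^f\quad(e,f\ge0,\ e+f>0),\qquad 1-q^et^fu_i^k/u_j^k\quad(e,f\ge1).\tag{4.10}$$
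The same then holds for $\mathcal Z$ and $\widetilde Z$. Hence the coefficient of $q^\ell\prod_kz_k^{\beta_k}$ in $\widetilde Z$, for $\ell\in\mathbb Z$, is a Laurent polynomial in $u$ over $\mathbb Q(t)$. Taking this coefficient commutes with the specialisation (4.7).

In Lemma 4.3, $z_k$ enters only through $X_{\rho_k}/X_{\rho_k+1}=tz_k$. By Lemma 4.4, the corresponding coefficient of $\widetilde Z-1$ therefore vanishes at every point (4.7), unless $\ell\ge1$ and $\ell\ge\beta_k$ for all $k$. As $m$ and the chain vary, these points are Zariski dense in the variables $u$. So the coefficient vanishes identically. The symmetry is manifest in (4.3). ∎

Let $\mathcal K$ be the ring of power series in $q$ whose coefficients are elements of $\mathcal R$ not involving $q$.

**Lemma 4.6.** *The series $\mathcal Z$ lies in $\mathcal K\cap\mathcal R$, and equals $1$ plus terms of positive degree.*

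*Proof.* We have
$$\mathcal Z=\widetilde Z\prod_{k<l}(c_k/d_l;q,t)_\infty^{-1}(qtd_k/c_l;q,t)_\infty^{-1},\tag{4.11}$$
so $\mathcal Z\in\mathcal K$ by Lemma 4.5. Consider the substitution $\omega\mapsto\omega^*$ given by
$$q\leftrightarrow t,\qquad u^k\mapsto(qt)^ku^{M-k},\qquad c_k\mapsto(qt)^N/c_{M+1-k},\qquad d_k\mapsto1/d_{M+1-k}.$$
It respects (4.2), the list (4.10), and the denominator of (4.4). It also preserves $Z$, as we now check.

Transpose all partitions and relabel $Y^k$ as $Y^{M-k}$. The denominator in (4.3) is unchanged. Since $\chi_{\mu\lambda}=qt\bar\chi_{\lambda\mu}$, each factor $1-\omega$ of the numerator is replaced by $1-\omega^{-1}$. The number of these factors is even, and by (2.4) the product of the $\omega$ is $\prod_k\big((qt)^NU_{k-1}/U_{k+1}\big)^{|Y^k|}$. This is compensated by $z_{M-k}^*=z_k(qt)^NU_{k-1}/U_{k+1}$.

Let $\deg_q\omega$ be the exponent of $q$ in a monomial $\omega$. Then $\deg\omega=\deg_q\omega+\deg_q\omega^*$. If $\omega$ occurs in $\mathcal Z$, then so does $\omega^*$, and hence $\deg\omega\ge\deg_q\omega\ge0$. Together with $\mathcal Z\in\mathcal K$, this gives $\mathcal Z\in\mathcal R$. A term of degree zero must occur in $\mathcal Z|_{q=0}=\prod_{k<l}(c_k/d_l;t)_\infty^{-1}$, so it equals 1. ∎

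The same conclusion holds for $\mathcal Z(u;d^{-1},c^{-1})$. Thus the integral (4.5) lies in $\mathcal K\cap\mathcal R$, and it suffices to prove (4.6) in $\mathcal K$. In that ring, define
$$\mathcal J_{N,M}(a,b;c,d)=\mathcal I_{N,M}(a,b;c,d)\,\frac{\prod_{i,j}\Upsilon(a_i/b_j)\prod_{k,l}\Upsilon(c_k/d_l)}{\Upsilon(D)}.$$
The multiplier is a unit of $\mathcal K$, and is invariant under $(a,b)\leftrightarrow(c,d)$.

Let $L_k[f]$ be the integral (2.5) with $u=u^k$, $v=u^{k+1}$ and with $f$ inserted, divided by its value for $f=1$. Put $\mathcal L=L_{M-1}\cdots L_1$. Now separate the factors of (4.5) that do not contain $q$, and use (4.11). The right hand sides of (2.5) telescope, and we obtain
$$\mathcal J_{N,M}=\mathcal L\big[\,\mathcal P\,\widetilde Z(u;c,d)\,\widetilde Z(u;d^{-1},c^{-1})\big],\qquad \mathcal P={\rm PE}\left[\frac{q(G+t\bar G)}{(1-q)(1-t)}\right],\tag{4.12}$$
where
$$G=\sum_{k=1}^MW_k\bar W_{k-1}-\sum_{k=1}^{M-1}(W_k\bar W_k-1)-W_M\bar W_0-\sum_{k=1}^M\frac{c_k}{d_k}+D .$$
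By Lemma 4.5, each coefficient in $q$ of the argument of $\mathcal L$ is a Laurent polynomial in $u,c,d$ over $\mathbb Q(t)$, symmetric in each $u^k$.

We evaluate (4.12) at the points
$$a=b\tau^{\mathbf n},\qquad c=d\tau^m,\qquad |\mathbf n|=|m|=n,\tag{4.13}$$
where $\mathbf n=(n_1,\dots,n_N)$ and $m$ have positive integer entries. Put $[n]=\tau+\dots+\tau^n$.

**Lemma 4.7.** *Let $f$ be a Laurent polynomial in $u,c,d$ over $\mathbb Q(t)$, symmetric in each $u^k$. Then $\mathcal L[f]$ is a rational function. If $m_1$ is sufficiently large in terms of $f$, it is regular at (4.13), and its value there is*
$$\sum{\rm PE}[R]\;f\big|_{u^k=b\tau^{\nu^k}},\qquad R=(1-\tau)\sum_{i\prec j}\frac{s_j}{s_i}+[n]-\sum_k[m_k],$$
*summed over all chains with $\nu^M=\mathbf n$.*

*Proof.* Consider one step $L_k$, and write $u=u^k$, $v=u^{k+1}$. For $\mu\in\mathbb N^N$ with $\mu_N=0$, put $f_\mu(u)=\prod_{i,j}(u_i/b_j;t)_{\mu_j}$. Inserting $f_\mu$ in (2.5) replaces $b$ by $b\tau^\mu$, so
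$$L_k[f_\mu]=\frac{(U_k/U_0;t)_{|\mu|}}{(U_{k+1}/U_0;t)_{|\mu|}}\,f_\mu(v).\tag{4.14}$$

The $f_\mu$ with $|\mu|\le r$ form a basis of the polynomials of degree at most $r$ in the first $N-1$ elementary symmetric functions of $u$. Indeed, they lie in this space, and their number is its dimension. Moreover, consider the point with $u_j=b_j\tau^{\mu'_j}$ for $j<N$, and with product $U_k$. There $f_\mu$ vanishes unless $\mu\le\mu'$, while $f_{\mu'}$ does not vanish. This remains true when $U_k/U_0$ is a power of $t$, so the expansion coefficients in this basis are regular at (4.13).

Iterating (4.14) now shows that $\mathcal L[f]$ is rational. At (4.13) we have $U_{k+1}/U_0=\tau^{\rho_{k+1}}$, so $\mathcal L[f]$ is regular there once $m_1$ exceeds every $|\mu|$ that occurs.

Now specialise to (4.13), and let $v=b\tau^{\nu'}$ with $|\nu'|=\rho_{k+1}$. We claim that
$$L_k[f]=\binom{\rho_{k+1}}{\rho_k}_\tau^{-1}\sum_{\nu\le\nu',\ |\nu|=\rho_k}f(b\tau^\nu)\,\Omega(S_\nu,S_{\nu'}\setminus S_\nu),\qquad \Omega(S,S')=\prod_{y\in S,\ y'\in S'}\frac{y-\tau y'}{y-y'},\tag{4.15}$$
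where the prefactor is the inverse of a Gaussian binomial coefficient. The product of these weights over $k$ is ${\rm PE}[R]$, so the claim implies the lemma.

It suffices to take $f=f_\mu$. Since $f_\mu(b\tau^\nu)=0$ unless $\mu\le\nu$, both sides vanish unless $\mu\le\nu'$. For $\mu\le\nu\le\nu'$, telescoping gives
$$f_\mu(b\tau^\nu)\,\Omega(S_\mu,S_{\nu'}\setminus S_\nu)=f_\mu(v).$$
The sum in (4.15) is therefore $f_\mu(v)\sum\Omega(S,S')$, where $S=S_\nu\setminus S_\mu$ and $S'=S_{\nu'}\setminus S_\nu$. This sum may be extended to all decompositions $S\sqcup S'$ of $S_{\nu'}\setminus S_\mu$ with $|S|=\rho_k-|\mu|$, because the additional terms vanish. By the Hall–Littlewood symmetrisation identity [18, III.1],
$$\sum\Omega(S,S')=\binom{\rho_{k+1}-|\mu|}{\rho_k-|\mu|}_\tau=\binom{\rho_{k+1}}{\rho_k}_\tau\frac{(\tau^{\rho_k};t)_{|\mu|}}{(\tau^{\rho_{k+1}};t)_{|\mu|}}.$$
This agrees with (4.14). ∎

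We can now prove the transformation.

*Proof of Theorem 4.1.* The first statement is Lemma 4.6. For (4.6), fix $\ell$ and work modulo $q^{\ell+1}$. By (4.12) and Lemma 4.7, the coefficients of $\mathcal J_{N,M}$ are rational functions. Consider a point (4.13) with all $n_i$ and $m_k$ sufficiently large.

For a chain we have $W_k=W_0+(1-t)\sum_{j\le\rho_k}s_j$, and substitution gives $G=(1-t)R$. Hence
$${\rm PE}[R]\,\mathcal P={\rm PE}\left[\frac{R-q\bar R}{1-q}\right]=\frac{\prod_k\eta_{m_k}}{\eta_n}\,H^P(s)\,\pi(s)^2,\qquad \eta_r=\prod_{i=1}^r\frac{(\tau^i)_\infty}{(qt^i)_\infty}.$$
With $X=d\star m$ and $X'=c^{-1}\star m$, Lemma 4.3 gives
$$\widetilde Z(u;c,d)\,\widetilde Z(u;d^{-1},c^{-1})=\frac{\varphi(X;s)\,\varphi(X';s)}{\gamma^2\pi(s)^2}.$$
Here $\varphi$ is expanded at $q=0$, as allowed by Lemma 4.4. The constants combine as
$$\gamma^{-2}\prod_k\eta_{m_k}=\eta_1^n\prod_k\prod_{i=1}^{m_k}\frac{\theta(\tau^i)}{\theta(\tau)}.$$

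Let $s$ be any ordering of the entries of $b\star\mathbf n$. If $s$ does not come from a chain, then $s_j=ts_i$ for some $i\prec j$, and $H^P(s)=0$. The sum over chains may therefore be extended to all of $P\backslash\mathfrak S_n$. By (3.1),
$$\mathcal J_{N,M}(a,b;c,d)\equiv\frac{\eta_1^n}{\eta_n}\,I(d\star m;\,b\star\mathbf n)\pmod{q^{\ell+1}}.$$
The same computation, with the two pairs of vectors exchanged, gives
$$\mathcal J_{M,N}(c,d;a,b)\equiv\frac{\eta_1^n}{\eta_n}\,I(b\star\mathbf n;\,d\star m)\pmod{q^{\ell+1}}.$$
The right hand sides are equal by Theorem 3.1.

After clearing denominators, the difference of the two coefficients of $q^\ell$ is a Laurent polynomial over $\mathbb Q(t,b,d)$ in the independent variables $a_i/b_i$ and $c_k/d_k$, $k<M$. It vanishes at $a_i/b_i=\tau^{n_i}$, $c_k/d_k=\tau^{m_k}$, for all large $m_1,\dots,m_{M-1}$ and all $n_1,\dots,n_N$ sufficiently large in terms of these. It is therefore zero. Since $\ell$ was arbitrary, (4.6) follows. ∎

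**Remark 4.8.** By (4.12), $\mathcal J_{N,M}=1$ at $q=0$. Thus both sides of (4.6) reduce at $q=0$ to
$$\frac{(D;t)_\infty}{\prod_{i,j}(a_i/b_j;t)_\infty\prod_{k,l}(c_k/d_l;t)_\infty}.$$

## 5 Application to supersymmetric gauge theories

We now identify (4.6) with the equality of superconformal indices. Write $q=\mathsf x\mathsf y$ and $t=\mathsf x/\mathsf y$, where $\mathsf x,\mathsf y$ are the usual superconformal fugacities. The index is a formal power series in $\mathsf x$.

**The ${\rm SU}(N)^{M-1}$ theory.** This theory has bifundamental hypermultiplets between neighbouring nodes, $N$ fundamental hypermultiplets at each end, and vanishing Chern–Simons levels. The single-letter indices of a vector multiplet, and of a hypermultiplet with character $\chi$, are [17]
$$-\frac{(q+t)\,\chi_{\rm adj}}{(1-q)(1-t)},\qquad \frac{\mathsf x\,(\chi+\bar\chi)}{(1-q)(1-t)}.$$
Take the weights of the $k$th hypermultiplet to be $u_i^k/(\mathsf xu_j^{k-1})$. The plethystic exponential of the single-letter indices, together with the Haar measure, then gives the factors $\Upsilon$ and $\upsilon$ in (4.5). The flavour fugacities for ${\rm SU}(N)^2$ are $a$ and $b$, rescaled to have product 1. The ${\rm U}(1)$ fugacities of the hypermultiplets and the instanton fugacities are respectively
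$$\mathsf b_k=\mathsf x^{-1}(c_k/d_k)^{1/N},\qquad \mathsf q_k=\Big(\frac{c_kd_k}{c_{k+1}d_{k+1}}\Big)^{1/2}.$$
With these identifications, the grading of Section 4 is the grading by powers of $\mathsf x$.

At level zero, the instanton factors at the two poles of $S^4$ are the sums (4.3) with each $1-\omega$ replaced by $\omega^{-1/2}-\omega^{1/2}$, and with counting parameters $\mathsf q_k^{\pm1}$. By (2.4), these are the sums (4.3) themselves with $z_k=\mathsf q_k^{\pm1}(U_{k+1}/U_{k-1})^{1/2}$. That is, $z_k=c_k/d_{k+1}$ at one pole and $z_k=c_{k+1}/d_k$ at the other. The denominator of (4.4) removes the decoupled strings between parallel external legs of the web. This is the standard prescription for special unitary gauge groups [4, 6, 14]. Hence the index of this theory is $\mathcal I_{N,M}(a,b;c,d)$.

**The ${\rm SU}(M)^{N-1}$ theory.** In the same way, the index of the dual theory is $\mathcal I_{M,N}(c,d;a,b)$. Its flavour fugacities for ${\rm SU}(M)^2$ are $c$ and $d$, rescaled to have product 1. Its remaining fugacities are
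$$\tilde{\mathsf b}_i=\mathsf x^{-1}(a_i/b_i)^{1/M},\qquad \tilde{\mathsf q}_i=\Big(\frac{a_ib_i}{a_{i+1}b_{i+1}}\Big)^{1/2}.$$

**Duality.** By Theorem 4.1, only finitely many instanton sectors contribute to each power of $\mathsf x$. By (4.6), the two indices agree to all orders under the above identification of fugacities, for all $N$ and $M$.

Corollary 4.2 shows further that every coefficient of the index is a linear combination of characters of ${\rm SU}(N)^2\times{\rm SU}(M)^2\times{\rm U}(1)$. This is the flavour symmetry predicted by the brane web, although for general $N$ and $M$ each Lagrangian displays only two of its four non-abelian factors.
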